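\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\title{The Casella--Hwang confidence sphere in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casella and Hwang (1983) proposed an empirical Bayes confidence sphere for a
$d$-variate normal mean whose radius is always smaller than the usual one.
Their claim that it has coverage at least $1-\alpha$ for every mean has rested
on numerical evidence. We prove the claim for every $\alpha<1/2$ in all
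sufficiently high dimensions, and for $\alpha\le0.1$ whenever
$d\ge2+50\log(1/\alpha)$. We also show that the logarithmic order of this
threshold cannot be improved.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $X\sim N_d(\mu,I)$, where $d\ge3$ and $\mu$ is unknown. For
$0<\alpha<1/2$, define $c>0$ by $\Pr(\chi^2_d>c^2)=\alpha$. The usual
confidence set for $\mu$ is
\[
 C_0(x)=\{\mu:\|\mu-x\|\le c\}.
\]
A confidence set $C$ dominates $C_0$ if
\[
 \Pr\nolimits_\mu\{\mu\in C(X)\}\ge1-\alpha\ \text{ for all }\mu,
 \qquad \vol C(x)\le\vol C_0(x)\ \text{ for all }x,
\]
and one of these inequalities is strict on a set of positive measure.

Stein (1962) argued heuristically that $C_0$ can be dominated, and Brown (1966)
and Joshi (1967) proved it. Hwang and Casella (1982, 1984) gave the first
explicit improvement by moving the center to a positive-part James--Stein
estimator. Their sphere keeps the radius $c$, so the set reported to the user
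is no smaller than before. Sets of smaller volume were studied by Faith (1976),
Berger (1980), Shinozaki (1989), Tseng and Brown (1997), Samworth (2005) and
Efron (2006). The sets of Shinozaki and of Tseng and Brown have guaranteed
coverage, but they are not given by a center and a radius.

Casella and Hwang (1983) obtained a sphere with a reduced radius by an
empirical Bayes argument. Under the prior $N_d(0,\tau^2I)$ and the loss
\[
 (2\pi)^{-d/2}e^{-c^2/2}\vol C-1\{\mu\in C\},
\]
the Bayes set is the ball with center $Mx$ and squared radius
$M(c^2-d\log M)$, where $M=\tau^2/(1+\tau^2)$. To estimate $M$, put
\begin{equation}\label{eq:M}
 b=d-2,\quad M=\Bigl(1-\frac b{\|x\|^2}\Bigr)_+,\quad
 M_0=1-\frac b{c^2},\quad \bar M=\max(M,M_0).
\end{equation}
The Casella--Hwang sphere is
\begin{equation}\label{eq:CE}
 C_E(x)=\{\mu:\|\mu-Mx\|^2\le v^2\},\qquad v^2=\bar M(c^2-d\log\bar M).
\end{equation}
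We assume throughout that $c^2>d$. Then $m(c^2-d\log m)$ is strictly increasing
in $m\in(0,1]$, and so $v<c$ for every $x$. The coverage probability of $C_E$
depends only on $\eta=\|\mu\|$, and we denote it by $P(\eta)$. Thus $C_E$
dominates $C_0$ exactly when
\begin{equation}\label{eq:conj}
 P(\eta)\ge1-\alpha\quad\text{for all }\eta\ge0 .
\end{equation}

Casella and Hwang supported \eqref{eq:conj} by extensive computation. Their
survey (Casella and Hwang, 2012, Section 3.2) still describes the evidence as
numerical, as do Abeysekera and Kabaila (2017). Slight undercoverage has been
observed numerically in the lowest dimensions, so the question is which pairs
$(d,\alpha)$ satisfy \eqref{eq:conj}. We know of no pair for which it has been
proved. One obstacle is that $P(\eta)\to1-\alpha$ as $\eta\to\infty$. No
approximation with a fixed error can therefore prove \eqref{eq:conj}, however
large $d$ is.

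We overcome this obstacle with an idea that Maruyama and Ohnishi (2016,
Theorem 2.2) used for predictive densities under divergence loss. They
differentiate a nonlinear risk along a path that ends at the invariant
procedure. The Stein identity alone then converts the derivative into a
Laplacian, whose sign can be studied pointwise. We do the same for a smoothed
coverage probability. For the path we let $\eta$ increase to infinity, as Hwang
and Casella (1982) did for a fixed radius. The Laplacian that appears here has
the unfavorable sign. A second use of the Stein identity, with a vector field
tangent to spheres, allows a positive term to absorb it.

The results are as follows.
\begin{description}
\item[Asymptotic results]
Inequality \eqref{eq:conj} fails whenever $c^2>d^2/2$, and hence it fails in
each dimension at high enough confidence. It also fails for large $d$ when
$c^2/d\to2$.
\item[Non-asymptotic result]
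The sphere $C_E$ dominates $C_0$ if
\[
 \alpha\le0.1\quad\text{and}\quad d\ge2+50\log(1/\alpha).
\]
The same proof gives domination for every $\alpha<1/2$ when $d$ is large enough.
\end{description}
Together these show that the dimension from which \eqref{eq:conj} holds is of
exact order $\log(1/\alpha)$. They do not determine that dimension for a given
$\alpha$.

Section \ref{sec:cov} derives the identity for the coverage probability and the
two negative results. Section \ref{sec:high} gives the domination theorem.
Appendix \ref{app:chi} contains bounds on chi-squared quantiles, and Appendices
\ref{app:outer} and \ref{app:inner} prove the two estimates on which the
domination theorem depends.

\section{Coverage probability of the empirical Bayes sphere}
\label{sec:cov}
Take $\mu=\eta e_1$ with $\eta>0$, and write $X=\mu+Z$. Let $s=\|x\|^2$ and
$t=s-b$. For $s>b$ we have $M=t/s$, and expanding the square gives
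\[
 \frac{\|\mu-Mx\|^2}{M}=\|x-\mu\|^2+\frac{b\eta^2}{t}-b .
\]
Accordingly, define
\begin{equation}\label{eq:w}
 H=\frac12\Bigl(\frac{b\eta^2}{t}-b+d\log M\Bigr),\qquad
 w=\frac{\|x-\mu\|^2}{2}+H,
\end{equation}
and set $w=+\infty$ for $s\le b$. For $s\ge c^2$ the radius in \eqref{eq:CE} is
not truncated, and
\begin{equation}\label{eq:accept}
 \mu\in C_E(x)\iff x\in A_\eta:=\{x:w\le c^2/2\}.
\end{equation}
Since $w\to\infty$ both as $s\downarrow b$ and as $s\to\infty$, the set $A_\eta$
is a compact subset of $\{s>b\}$.

Call $F:\mathbb R\to[0,1]$ a \emph{cutoff} if it is smooth and nonincreasing,
equals $1$ near $-\infty$, and vanishes on $[c^2/2,\infty)$. For a cutoff $F$, put
\[
 P_F(\eta)=E[F(w)],\qquad
 \Psi(w)=-\int_w^\infty e^{w-u}F'(u)\,\rd u .
\]
Then $\Psi\ge0$, $\Psi$ vanishes on $[c^2/2,\infty)$, and $\Psi-\Psi'=-F'$.
We also use the functions
\begin{equation}\label{eq:defs}
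\begin{gathered}
 q=\frac{\eta^2}{t},\qquad \xi=\frac{q-d/s}{M},\qquad \Gamma=b\xi(\xi-1),\\
 J=\Bigl(\frac4M-2\Bigr)\xi+\frac{2db}{t^2},\qquad
 R=\frac{\eta(s-x_1^2)}{(d-1)x_1}.
\end{gathered}
\end{equation}
For fixed $\eta$, all of them except $R$ depend on $x$ only through $s$.

\begin{thm}\label{thm:identity}
Let $F$ be a cutoff.
\begin{enumerate}
\item For every $\eta>0$,
\begin{equation}\label{eq:identity}
 -\eta P_F'(\eta)=E\Bigl[\frac bs\bigl\{-F'(w)(d+\Gamma)-\Psi(w)(\Gamma+J)\bigr\}\Bigr].
\end{equation}
\item We have $P_F'(\eta)\le0$ provided that
\begin{equation}\label{eq:suff}
 x_1>0\quad\text{and}\quad d+\Gamma\ge R\,(\Gamma+J)_+
 \quad\text{for all }x\in A_\eta .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be a vector field that is Lipschitz near $A_\eta$. Gradients are taken
in $x$. The Stein identity for the compactly supported field $\Psi(w)U$ is
\[
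 E[\Psi(w)\,Z\cdot U]=E[\Psi(w)\dv U+\Psi'(w)\,U\cdot\nabla w].
\]
Substituting $Z=\nabla w-\nabla H$ and $\Psi-\Psi'=-F'$, we get
\begin{equation}\label{eq:stein}
 E[-F'(w)\,U\cdot\nabla w]=E[\Psi(w)(\dv U+U\cdot\nabla H)].
\end{equation}

For Part 1, differentiate $F(w)$ in $\eta$ with $Z$ fixed. This function of
$(Z,\eta)$ is smooth, and its support in $Z$ is bounded locally uniformly in
$\eta$. Hence
\[
 -\eta P_F'(\eta)=E[-F'(w)(\eta\,\partial_\eta H+\mu\cdot\nabla H)].
\]
Insert $\mu=x-\nabla w+\nabla H$ and apply \eqref{eq:stein} with $U=\nabla H$.
The result is
\begin{equation}\label{eq:general}
\begin{split}
 -\eta P_F'(\eta)
 &=E\bigl[-F'(w)(\eta\,\partial_\eta H+x\cdot\nabla H+\|\nabla H\|^2)\bigr]\\
 &\quad-E\bigl[\Psi(w)(\Delta H+\|\nabla H\|^2)\bigr].
\end{split}
\end{equation}
From \eqref{eq:w} and $\xi=\eta^2s/t^2-d/t$ we find
\[
 \nabla H=-\frac{b\xi}{s}x,\qquad
 \eta\,\partial_\eta H=\frac bs(\xi t+d),\qquad
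 \frac{\partial\xi}{\partial s}=\frac\xi s\Bigl(1-\frac2M\Bigr)-\frac{db}{st^2}.
\]
Therefore $\|\nabla H\|^2=b^2\xi^2/s$,
\[
 \eta\,\partial_\eta H+x\cdot\nabla H=\frac bs(d-b\xi),\qquad
 \Delta H=-b\Bigl(\frac{b\xi}s+2\frac{\partial\xi}{\partial s}\Bigr)
 =\frac bs(J-b\xi).
\]
With these expressions, \eqref{eq:general} becomes \eqref{eq:identity}.

For Part 2, let
\[
 V=\frac1{d-1}\Bigl(x-\frac s{x_1}e_1\Bigr),\qquad g=\frac bs(\Gamma+J)_+ .
\]
Since $V\cdot x=0$, the field $V$ is orthogonal to $\nabla H$ and to $\nabla g$.
Moreover,
\[
 \dv V=\frac{d-2+s/x_1^2}{d-1}\ge1,\qquad V\cdot\nabla w=-V\cdot\mu=R .
\]
Thus \eqref{eq:stein} with $U=gV$ gives $E[\Psi(w)g]\le E[-F'(w)Rg]$. By
\eqref{eq:identity},
\[
 -\eta P_F'(\eta)\ge E\Bigl[-F'(w)\frac bs\{d+\Gamma-R(\Gamma+J)_+\}\Bigr]\ge0 .
 \qedhere
\]
\end{proof}

\begin{remark}
The function $e^H$ is the marginal density of $x$ divided by the prior density
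of $\mu$, both evaluated at the estimated $\tau^2$. The last term of
\eqref{eq:general} involves $\Delta e^H/e^H$, the counterpart of the Laplacian in
Maruyama and Ohnishi (2016). Here $e^H$ is not superharmonic. Indeed
$\Delta e^H/e^H\sim2b/\eta^2$ when $\eta$ is large and $x$ is near $\mu$. This is
why Part 2 is needed.
\end{remark}

\begin{corollary}\label{cor:tail}
Suppose that, for every $\eta\ge\eta_0>0$, condition \eqref{eq:suff} holds and
$s\ge c^2$ on $A_\eta$. Then $P(\eta)\ge1-\alpha$ for all $\eta\ge\eta_0$.
\end{corollary}

\begin{proof}
For fixed $Z$, we have $H\to0$ as $\eta\to\infty$. By \eqref{eq:accept},
Theorem \ref{thm:identity} and bounded convergence,
\[
 P(\eta)\ge P_F(\eta)\ge\lim_{\eta'\to\infty}P_F(\eta')=E[F(\|Z\|^2/2)].
\]
Now let $F$ increase to the indicator of $(-\infty,c^2/2)$.
\end{proof}

\subsection{Asymptotics}
We describe two limits in which \eqref{eq:conj} can fail.

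\subsubsection{$\eta\to\infty$}
Expansions of coverage probabilities in this limit go back to Berger (1980).
The one for $C_E$ follows quickly from \eqref{eq:identity}. Let $f_d$ be the
$\chi^2_d$ density.

\begin{thm}\label{thm:far}
For fixed $d$ and $c$,
\[
 P(\eta)=1-\alpha+\frac{b f_d(c^2)}{\eta^2}\Bigl(d-\frac{2c^2}{d}\Bigr)+o(\eta^{-2})
 \quad\text{as }\eta\to\infty .
\]
In particular, \eqref{eq:conj} is false if $c^2>d^2/2$.
\end{thm}

\begin{proof}
On $A_\eta$ we have
\begin{equation}\label{eq:Dbound}
 \|x-\mu\|^2\le c^2+b-bq+d\log(1+qb/\eta^2),
\end{equation}
which is at most $c^2+b$ when $\eta^2\ge d$. If $s\le c^2$ and $\mu\in C_E(x)$,
then $\eta\le2c$. Hence $P(\eta)=\Pr(X\in A_\eta)$ for large $\eta$.

On the ball $\|x-\mu\|^2\le c^2+b$, the following limits are uniform:
\[
 H\to0,\quad \nabla H\to0,\quad s/\eta^2\to1,\quad \Gamma\to0,\quad J\to2 .
\]
In particular, $w$ converges to $\|Z\|^2/2$ in $C^1$ on this ball. So, uniformly
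in $u\in[c^2/4,c^2/2]$, the density of $w$ at $u$ tends to $2f_d(2u)$, and
\[
 E[e^{w-u}1\{w\le u\}]\to\frac{e^{-u}u^{d/2}}{(d/2)!}=\frac{2u}d\,2f_d(2u).
\]
Choose cutoffs $F_j$ with $F_j'$ supported in $[c^2/2-1/j,c^2/2]$. By
\eqref{eq:identity},
\[
 -\eta^3P_{F_j}'(\eta)\to2bf_d(c^2)(d-2c^2/d)
 \quad\text{as }\min(\eta,j)\to\infty .
\]
Integrating $-P'_{F_j}$ over $(\eta,\infty)$ and letting $j\to\infty$ gives the
expansion.
\end{proof}

For example, $C_E$ undercovers for $d=3$ at the $90\%$ level, for $d=4$ at the
$95\%$ level, and for $d=5$ at the $99\%$ level.

\subsubsection{$d\to\infty$ with $c^2/d\to2$}
In high dimension, undercoverage appears long before $c^2$ reaches $d^2/2$.

\begin{thm}\label{thm:ld}
If $d\to\infty$ and $c^2/d\to2$, then $P(1.55\sqrt d)<1-\alpha$ for all large $d$.
\end{thm}

\begin{proof}
Let $\mu=1.55\sqrt d\,e_1$ and $W=\|X\|^2-X_1^2\sim\chi^2_{d-1}$. For $\delta>0$,
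consider the event
\[
 |X_1/\sqrt d-1|\le\delta,\qquad |W/d-1|\le\delta .
\]
On this event $M$ and $\bar M$ both equal $1/2+O(\delta)+o(1)$. Up to errors of
the same order,
\[
 \frac{\|\mu-MX\|^2}d=\frac14+1.05^2=1.3525,\qquad
 \frac{v^2}d=1+\frac{\log2}2<1.347 .
\]
So $\mu\notin C_E(X)$ on the event, if $\delta$ is a small constant and $d$ is
large. The event has probability at least $\exp\{-d(0.55^2/2+o(1))\}$. By
Cram\'er's theorem, $\alpha=\exp\{-d((1-\log2)/2+o(1))\}$. The claim follows
because $0.55^2=0.3025<0.306<1-\log2$.
\end{proof}

\section{Improvement in high dimension}
\label{sec:high}
We divide the parameter space at $\eta^2=4b$. In the outer part, where the
coverage approaches its nominal value, Corollary \ref{cor:tail} applies.

\begin{thm}\label{thm:outer}
Suppose that $b\ge116$ and $c^2\le1.35\,b$. Then $P(\eta)\ge1-\alpha$ for
$\eta^2\ge4b$.
\end{thm}
\begin{proof}
See Appendix \ref{app:outer}.
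\end{proof}

In the inner part, we exhibit an event of probability exactly $1-\alpha$ on
which the sphere covers $\mu$.

\begin{thm}\label{thm:inner}
Suppose that $\alpha\le0.1$ and $b\ge50\log(1/\alpha)$. Then $P(\eta)\ge1-\alpha$
for $\eta^2\le4b$. The conclusion also holds for each fixed $\alpha<1/2$ when $d$
is sufficiently large.
\end{thm}
\begin{proof}
See Appendix \ref{app:inner}.
\end{proof}

The two estimates combine to give the main result.

\begin{thm}\label{thm:main}
Suppose that either
\begin{enumerate}
\item $\alpha\le0.1$ and $d\ge2+50\log(1/\alpha)$, or
\item $\alpha<1/2$ is fixed and $d$ is sufficiently large.
\end{enumerate}
Then
\[
 \Pr\nolimits_\mu\{\mu\in C_E(X)\}\ge1-\alpha\ \text{ for all }\mu,\qquad
 \vol C_E(x)<\vol C_0(x)\ \text{ for all }x .
\]
That is, the Casella--Hwang sphere dominates the usual sphere.
\end{thm}

\begin{proof}
In both cases the first bound in \eqref{eq:c} gives $c^2>d$, and hence $v<c$.
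In the first case $b\ge50\log10>115$, and the second bound in \eqref{eq:c} gives
\[
 c^2/b\le(118/116)\,e^{\sqrt2/5}<1.35 .
\]
In the second case $c^2/b\to1$. Theorems \ref{thm:outer} and \ref{thm:inner}
therefore cover every $\eta\ge0$.
\end{proof}

\begin{remark}
The first condition reads $d\ge118$, $d\ge152$ and $d\ge233$ at the $90\%$,
$95\%$ and $99\%$ levels. The gain in volume is large. If $\alpha$ is fixed and
$M\to m\in(0,1)$ as $d\to\infty$, then $v^2/c^2\to m(1-\log m)<1$, so the volume
ratio is exponentially small in $d$. For $d=152$, $\alpha=0.05$ and $M=1/2$, the
ratio is about $2\times10^{-8}$.
\end{remark}

Let $d_0(\alpha)$ be the least integer such that $C_E$ dominates $C_0$ in every
dimension $d\ge d_0(\alpha)$.

\begin{corollary}\label{cor:order}
The threshold $d_0(\alpha)$ is finite for every $\alpha<1/2$, and
\[
 6.5<\frac2{1-\log2}\le\liminf_{\alpha\to0}\frac{d_0(\alpha)}{\log(1/\alpha)}
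 \le\limsup_{\alpha\to0}\frac{d_0(\alpha)}{\log(1/\alpha)}\le50 .
\]
\end{corollary}

\begin{proof}
Finiteness and the upper bound follow from Theorem \ref{thm:main}. For the lower
bound, take $d=\lfloor2\log(1/\alpha)/(1-\log2)\rfloor$. For $k>1$, Cram\'er's
theorem gives $-d^{-1}\log\Pr(\chi^2_d>kd)\to(k-1-\log k)/2$, and this limit is
strictly increasing in $k$. Hence $c^2/d\to2$ as $\alpha\to0$, and Theorem
\ref{thm:ld} shows that $d_0(\alpha)>d$ for small $\alpha$.
\end{proof}

The constant $50$ has not been optimized, and the published computations suggest
that $d_0(\alpha)$ is much smaller than our bound at the conventional levels. At
the $95\%$ level, our theorems disprove \eqref{eq:conj} for $d=3,4$ and prove it
for $d\ge152$. They do not decide the finitely many dimensions in between. The
exact constant in Corollary \ref{cor:order} is also left open.

\appendix
\section{Chi-squared quantiles}
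\label{app:chi}
Let $\Phi$ be the standard normal distribution function. The first bound below
is a one-sided form of Fisher's square-root approximation.

\begin{lemma}\label{lem:chi}
Let $Y\sim\chi^2_k$, $k\ge2$, have distribution function $G_k$, and let
$N=\Phi^{-1}(G_k(Y))\sim N(0,1)$. Then
\[
 \sqrt Y\ge\sqrt{k-1}+N/\sqrt2,\qquad Y\le k\exp\bigl(\sqrt{2/k}\,N\bigr).
\]
\end{lemma}

\begin{proof}
Divide the density of $\sqrt Y$ by that of $N(\sqrt{k-1},1/2)$. The ratio
vanishes for $u\le0$, and for $u>0$ its logarithmic derivative is
$(u-\sqrt{k-1})^2/u\ge0$. Similarly, the density of $\log(Y/k)$ divided by that
of $N(0,2/k)$ has logarithmic derivative $(k/2)(1+u-e^u)\le0$. A monotone
likelihood ratio orders all quantiles, which gives both inequalities.
\end{proof}

Put
\[
 z=\Phi^{-1}(1-\alpha)>0,\qquad r=\sqrt{2\log(1/\alpha)},\qquad \eps=r/\sqrt b .
\]
Since $1-\Phi(z)\le e^{-z^2/2}/2$, we have $r^2\ge z^2+2\log2$. Lemma
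\ref{lem:chi} with $k=d$ yields
\begin{equation}\label{eq:c}
 c\ge\sqrt{d-1}+z/\sqrt2,\qquad c^2\le d\,e^{\sqrt2\eps}.
\end{equation}
Regard $r$ as a function of $z$. The Mills ratio bound
$\Phi'(z)/\{1-\Phi(z)\}\le z+1/z$ gives
\[
 z\,\frac{\rd r^2}{\rd z}\le2(z^2+1)<2r^2 .
\]
So $z/r$ is increasing in $z$. At $\alpha=0.1$ it exceeds $0.597$, and therefore
\begin{equation}\label{eq:c2}
 c/\sqrt b\ge1+0.42\,\eps\quad\text{for }\alpha\le0.1 .
\end{equation}

\section{Proof of Theorem \ref{thm:outer}}
\label{app:outer}
We verify the assumptions of Corollary \ref{cor:tail}. Let $\eta^2\ge4b$,
$x\in A_\eta$ and $D=\|x-\mu\|^2$. We have $d\le1.02\,b$ and
$1/M=1+qb/\eta^2\le1+q/4$. The tangent line at $q=4/3$ gives
$\log(1+q/4)\le0.04+3q/16$. By \eqref{eq:Dbound},
\begin{equation}\label{eq:D}
 D\le0.8\,b\,(3-q).
\end{equation}
In particular $q\le3$, and $s=b+\eta^2/q\ge7b/3>c^2$.

\smallskip\noindent[Bound on $R$]\quad
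From $D=s-2\eta x_1+\eta^2$ and \eqref{eq:D},
\[
 \frac{x_1}\eta=\frac{1+1/q}2+\frac{b-D}{2\eta^2}
 \ge\frac{1+1/q}2-\frac{(1.4-0.8q)_+}8 .
\]
For $q\le1.75$, the right side equals $0.325+0.5/q+0.1q$, which is at least
$0.325+2\sqrt{0.05}>3/4$. For $q\ge1.75$, it equals $(1+1/q)/2$. Thus $x_1>0$
throughout, and $x_1/\eta\ge3/4$ for $q\le2$. Since $s-x_1^2\le D$ and $d-1>b$,
\begin{equation}\label{eq:R}
 R\le\frac{16}{15}(3-q)\quad(q\le2),\qquad
 R\le\frac{1.6\,q(3-q)}{1+q}\quad(2\le q\le3).
\end{equation}
The second bound is decreasing in $q$. It equals $16/15$ at $q=2$ and $0.88$ at
$q=2.2$.

\smallskip\noindent[Bound on $RJ$]\quad
We have $\xi>0$, because $d/s\le d/t\le1.02\,q/4$. Also $\xi-1=(q-1-2/s)/M$.
Hence
\begin{equation}\label{eq:xi}
 \xi\le1\quad(q\le1),\qquad
 \xi\le1+(q-1)(1+q/4)=\frac{q(q+3)}4\quad(q\ge1).
\end{equation}
By \eqref{eq:defs}, $0<J\le(2+q)\xi+0.13\,q^2$. On the ranges $q\le1$,
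$1\le q\le2$ and $2\le q\le3$, the product $RJ$ is therefore at most
\[
 \tfrac{16}5\times3.13<11,\qquad \tfrac{32}{15}\times10.52<23,\qquad
 \tfrac{16}{15}\times23.67<25.3,
\]
respectively. Since $b\ge116$,
\begin{equation}\label{eq:RJ}
 RJ\le0.2\,b\quad(q\le2),\qquad RJ\le0.22\,b\quad(q\le3).
\end{equation}

\smallskip\noindent[Verification of \eqref{eq:suff}]\quad
If $\xi\le1$, then $-b/4\le\Gamma\le0$, and
\[
 d+\Gamma\ge3b/4\ge RJ\ge R(\Gamma+J)_+ .
\]
If $\xi>1$, then $q>1$ and $\Gamma>0$, and it suffices to prove
\begin{equation}\label{eq:goal}
 (R-1)\Gamma+RJ\le b .
\end{equation}
For $1<q\le2$, the bounds \eqref{eq:R} and \eqref{eq:xi} give
\[
 \frac{(R-1)\Gamma}b\le g(q):=\frac{(33-16q)\,q\,(q+3)(q-1)(q+4)}{240}.
\]
The function $\log g$ is concave on $(1,2]$, so it lies below its tangent at
$5/3$. Here $g(5/3)<0.776$ and $|(\log g)'(5/3)|<0.036$. Hence
$g(q)<0.776\,e^{0.024}<0.8$. For $2\le q\le2.2$ we have
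$(R-1)\Gamma/b\le2.86\times1.86/15<0.36$. For $q\ge2.2$ we have $R<1$. In each
case \eqref{eq:goal} follows from \eqref{eq:RJ}. \qed

\section{Proof of Theorem \ref{thm:inner}}
\label{app:inner}
Let $\mu=\eta e_1$ with $0\le\eta\le2\sqrt b$, and let
$W=\|X\|^2-X_1^2\sim\chi^2_{d-1}$. Let $N$ be the normal score of $W$, as in
Lemma \ref{lem:chi}. Then $Z_1$ and $N$ are independent standard normal
variables, so the event
\[
 \mathcal E=\{Z_1^2+N^2\le r^2\}
\]
has probability $1-e^{-r^2/2}=1-\alpha$. We show that $\mu\in C_E(X)$ on
$\mathcal E$.Put
\[
 y=Z_1^2/b,\qquad n=|N|/\sqrt b,\qquad \omega=W/b-1,
\]
so that $y+n^2\le\eps^2$ on $\mathcal E$. Consider first the case $\alpha\le0.1$
and $b\ge50\log(1/\alpha)$. Then $\eps\le0.2$, $b\ge116$ and
$1/b=\eps^2/r^2\le0.22\,\eps^2$. We apply Lemma \ref{lem:chi} with $k=b+1$,
using $e^u\le1+u+0.56\,u^2$ for $0\le u\le0.283$. This gives, on $\mathcal E$,
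\begin{equation}\label{eq:omega}
 -\sqrt2\,n+n^2/2\le\omega\le1.43\,n+1.12\,n^2+0.22\,\eps^2 .
\end{equation}
Since $s=(\eta+Z_1)^2+W$, the Cauchy--Schwarz inequality gives
\[
 s/b\le(2+\sqrt y)^2+1+\omega\le5+\eps\sqrt{16+1.43^2}+1.34\,\eps^2<6 .
\]
Hence $M\le5/6$ on $\mathcal E$.

\subsection{Reduction to four inequalities}
Let $\lambda=1-M=\min(1,b/s)$. Then $\lambda s\le b$, and so
\[
 \|\mu-MX\|^2=M^2W+(\lambda X_1-Z_1)^2,\qquad
 \lambda^2X_1^2\le\lambda(b-\lambda W).
\]
For any $a>0$ we have
$(\lambda X_1-Z_1)^2\le(1+a/\lambda)\lambda^2X_1^2+(1+\lambda/a)Z_1^2$. It follows that
\begin{equation}\label{eq:Lambda}
 \|\mu-MX\|^2/b\le\Lambda_a(M),\qquad
 \Lambda_a(m):=(1+a)m+\gamma_1\omega+\gamma_2y,
\end{equation}
where
\[
 \gamma_1=2m-1-(1-m)a,\qquad \gamma_2=1+(1-m)/a .
\]
The point of this bound is that $\Lambda_a$ is affine in $m$.

We next bound the radius from below. By \eqref{eq:c2}, $c^2/b\ge1+0.84\,\eps$ and
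\[
 M_0\ge1-(1+0.42\,\eps)^{-2}\ge m_1:=0.74\,\eps .
\]
The last inequality holds at $\eps=0$ and at $\eps=0.2$, and hence in between by
concavity. The function
\[
 \rho(m)=m(1+0.84\,\eps-\log m)
\]
is increasing and concave on $(0,1]$, and
\begin{equation}\label{eq:radius}
 v^2/b\ge\rho(\max(M,m_1)).
\end{equation}

The slope of $\Lambda_{1/4}$ is $5/4+9\omega/4-4y$. It is positive on $\mathcal E$,
because $\omega\ge-0.283$ and $y\le0.04$. So $\Lambda_{1/4}(M)\le\Lambda_{1/4}(m_1)$
when $M\le m_1$. We use $a=1/4$ for $M\le2/3$ and $a=1/16$ for $2/3\le M\le5/6$.
By \eqref{eq:Lambda}, \eqref{eq:radius} and the concavity of $\rho$, it now
suffices to prove
\begin{equation}\label{eq:four}
 \Lambda_a(m)\le\rho(m)\quad\text{for }
 (m,a)=\bigl(m_1,\tfrac14\bigr),\ \bigl(\tfrac23,\tfrac14\bigr),\
 \bigl(\tfrac23,\tfrac1{16}\bigr),\ \bigl(\tfrac56,\tfrac1{16}\bigr).
\end{equation}

\subsection{Proof of \eqref{eq:four}}
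[The pair $(m_1,1/4)$]\quad
Here $-\gamma_1=5/4-9m_1/4>0$ and $\gamma_2=5-4m_1$. By \eqref{eq:omega} and
$y\le\eps^2-n^2$, the difference $\rho(m_1)-\Lambda_{1/4}(m_1)$ is at least
\[
 h(\eps)=m_1\bigl(0.84\,\eps-\tfrac14-\log m_1\bigr)
 -|\gamma_1|\bigl(\sqrt2\,n-\tfrac12n^2\bigr)-\gamma_2(\eps^2-n^2).
\]
Fix $n$ and let $\eps$ vary in $[n,0.2]$, with $m_1=0.74\,\eps$. Then
\[
 h''(\eps)=-0.74/\eps+1.2432-10+17.76\,\eps<0,
\]
so only the two endpoints need to be checked.

At $\eps=0.2$ we have $m_1=0.148$, $|\gamma_1|=0.917$ and $\gamma_2=4.408$.
Minimizing the quadratic in $n$ gives
\[
 h(0.2)\ge0.2706-\frac{0.917^2}{2\times4.408+0.917}-0.04\times4.408>0.007 .
\]
At $\eps=n>0$,
\[
 \frac{h(n)}n\ge0.74\bigl\{0.84\,n-\tfrac14-\log(0.74\,n)\bigr\}
 -\sqrt2\,(1.25-1.665\,n).
\]
The right side is decreasing on $(0,0.2]$ and exceeds $0.05$ at $n=0.2$. The case
$n=0$ follows by continuity.

\smallskip\noindent[The other three pairs]\quad
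Now $m$ is fixed and $\gamma_1>0$. By \eqref{eq:omega}, it is enough to show that
\begin{equation}\label{eq:three}
 am+\gamma_1(1.43\,n+1.12\,n^2+0.22\,\eps^2)+\gamma_2(\eps^2-n^2)
 \le m(0.84\,\eps-\log m).
\end{equation}
For fixed $n/\eps\in[0,1]$, the left side is convex in $\eps$ and the right side
is affine. At $\eps=0$ the inequality is $a\le-\log m$, which holds for all three
pairs. At $\eps=0.2$, maximizing over $n$ bounds the left side by
\[
 L=am+0.04(\gamma_2+0.22\,\gamma_1)+\frac{(1.43\,\gamma_1)^2}{4(\gamma_2-1.12\,\gamma_1)} .
\]
The values are as follows.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$m$ & $a$ & $\gamma_1$ & $\gamma_2$ & $L$ & $m(0.168-\log m)$\\
\midrule
$2/3$ & $1/4$  & $1/4$   & $7/3$  & $<0.278$ & $>0.382$\\
$2/3$ & $1/16$ & $5/16$  & $19/3$ & $<0.307$ & $>0.382$\\
$5/6$ & $1/16$ & $21/32$ & $11/3$ & $<0.280$ & $>0.291$\\
\bottomrule
\end{tabular}
\end{center}
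This proves \eqref{eq:three}, and with it the first assertion of Theorem
\ref{thm:inner}.

\subsection{General $\alpha<1/2$}
Fix $\alpha$ and let $d\to\infty$, so that $\eps\to0$. Uniformly on $\mathcal E$,
Lemma \ref{lem:chi} gives $\omega=O(\eps)$, and we have $y\le\eps^2$. So for large
$d$ it is again true that $M\le5/6$ and that $\Lambda_{1/4}$ is increasing.

We repeat the reduction with $m_1=M_0$ and $\rho(m)=m(1-\log m)$, for which
\eqref{eq:radius} is immediate. Since $z>0$, \eqref{eq:c} shows that $M_0\to0$ and
$\eps=O(M_0)$. Hence $\Lambda_{1/4}(M_0)=O(M_0)$, whereas $\rho(M_0)/M_0\to\infty$.
For the other three pairs, $\Lambda_a(m)\to(1+a)m<\rho(m)$. Thus \eqref{eq:four}
holds on $\mathcal E$ for all large $d$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abeysekera, W. and Kabaila, P. (2017). Optimized recentered confidence
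spheres for the multivariate normal mean. \emph{Electron. J. Stat.} \textbf{11}.
arXiv:1407.6800.
\item Berger, J. (1980). A robust generalized Bayes estimator and confidence
region for a multivariate normal mean. \emph{Ann. Statist.} \textbf{8} 716--761.
\item Brown, L. D. (1966). On the admissibility of invariant estimators of one or
more location parameters. \emph{Ann. Math. Statist.} \textbf{37} 1087--1136.
\item Casella, G. and Hwang, J. T. (1983). Empirical Bayes confidence sets for the
mean of a multivariate normal distribution. \emph{J. Amer. Statist. Assoc.}
\textbf{78} 688--698.
\item Casella, G. and Hwang, J. T. G. (2012). Shrinkage confidence procedures.
\emph{Statist. Sci.} \textbf{27} 51--60.
\item Efron, B. (2006). Minimum volume confidence regions for a multivariate
normal mean vector. \emph{J. R. Stat. Soc. Ser. B} \textbf{68} 655--670.
\item Faith, R. E. (1976). Minimax Bayes set and point estimators of a
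multivariate normal mean. Technical report.
\item Hwang, J. T. and Casella, G. (1982). Minimax confidence sets for the mean of
a multivariate normal distribution. \emph{Ann. Statist.} \textbf{10} 868--881.
\item Hwang, J. T. and Casella, G. (1984). Improved set estimators for a
multivariate normal mean. \emph{Statist. Decisions} Suppl. \textbf{1} 3--16.
\item Joshi, V. M. (1967). Inadmissibility of the usual confidence sets for the
mean of a multivariate normal population. \emph{Ann. Math. Statist.} \textbf{38}
1868--1875.
\item Maruyama, Y. and Ohnishi, T. (2016). Harmonic Bayesian prediction under
$\alpha$-divergence. arXiv preprint, May 2016.
\item Samworth, R. (2005). Small confidence sets for the mean of a spherically
symmetric distribution. \emph{J. R. Stat. Soc. Ser. B} \textbf{67} 343--361.
\item Shinozaki, N. (1989). Improved confidence sets for the mean of a
multivariate normal distribution. \emph{Ann. Inst. Statist. Math.} \textbf{41}
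331--346.
\item Stein, C. (1962). Confidence sets for the mean of a multivariate normal
distribution. \emph{J. R. Stat. Soc. Ser. B} \textbf{24} 265--296.
\item Tseng, Y.-L. and Brown, L. D. (1997). Good exact confidence sets for a
multivariate normal mean. \emph{Ann. Statist.} \textbf{25} 2228--2258.
\end{list}

\end{document}
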